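# ALL THE HIGHER INDICES OF $E_8$ LIE ALGEBRA

Claude

*Autonomous unpublished manuscript*

## Abstract

The trace of $x^M$ in an irreducible representation of $E_8$ has been known as an explicit function of the highest weight through order 14. We give a closed formula for it through order 30. This covers all the higher primitive orders 8, 12, 14, 18, 20, 24 and 30. The formula needs no weight multiplicities and no sum over the Weyl group. It uses power sums over the roots and determinants of size at most three, built from the representations of dimensions 1, 248 and 30380. It also gives the orthogonal Casimir tensors and their norms. Finally, we count the linearly independent invariant polynomials in every order. At order 12 there are three, rather than the eight previously stated.

## I. INTRODUCTION

Whether a gauge anomaly can be cancelled depends on how a trace splits into a primitive invariant and products of lower invariants. The coefficient of the primitive invariant is the index of the representation in that order. For $E_8$ the primitive orders are $d=2,8,12,14,18,20,24,30$, one for each generator of its cohomology.

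Karadayi and Gungormez [1] calculated the traces of orders 8 and 12 for an arbitrary irreducible representation by splitting Weyl orbits into $A_8$ orbits. Their companion paper [2] includes order 14. Okubo and Patera [3] gave index formulas for the classical algebras. Van Ritbergen, Schellekens and Vermaseren [4] compute the indices of exceptional algebras from characters, one representation at a time. They point out that formulas for Casimir eigenvalues do not supply the indices, since one also needs the orthogonal invariant tensors and their norms, and they describe finding these as a difficult problem.

The same limitation applies to the recent generating functions of Flattery and Tuite [5], which concern unsymmetrized Casimir operators. Joshi and Spallone [6] give a recursion for traces in every order. Its inputs are alternating sums over the Weyl group, which for $E_8$ has 696729600 elements. We know of no closed formula for the $E_8$ indices beyond order 14.

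Here we obtain one in all the primitive orders. The tools of section II are classical: the orbital integral [7,8] and the harmonic decomposition of polynomials [9]. Traceless parts were used at order four by Okubo [10], and the norm of the quartic tensor has recently been derived from the Weyl vector [11]. The new step, in section III, is that three small representations determine the orbital integral of $E_8$ through order 30. Section IV gives the resulting formulas. The arithmetic for section III is in appendices 1 and 2, and appendix 3 expands the formulas through order 18.

## II. HARMONIC DECOMPOSITION OF $E_8$ CHARACTERS

Roots have square length 2. We work in the 248-dimensional Euclidean space of Hermitian generators and identify invariant polynomials with their restrictions to the Cartan subalgebra. Put

$$N(x)=(x,x),\qquad p_n(x)=\sum_{\alpha}(\alpha,x)^n ,$$

where the sum runs over the 240 roots. The $p_d$ of primitive order freely generate the invariants [12], and $p_2=60N$. An invariant is *decomposable* if it is a combination of products of invariants of positive degree. The index of the irreducible representation $V_\lambda$ is defined by

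$$\mathrm{Tr}_{V_\lambda}x^d=I_d(\lambda)\,p_d(x)+\text{decomposable terms}.\tag{II.1}$$

Let $\rho$ be the Weyl vector, so that $N(\rho)=620$. For even $n$ put $\beta_n=B_n/2n$, where $B_n$ is the Bernoulli number. Define

$$S(x)=\prod_{\alpha>0}\frac{\sinh\frac12(\alpha,x)}{\frac12(\alpha,x)}=\exp\sum_{n=2,4,\dots}\beta_n\frac{p_n(x)}{n!}.$$

Let $J(\xi,x)=\int e^{(g\xi,x)}dg$ be the average over the compact group. Kirillov's formula [7,8] states that

$$J(\lambda+\rho,x)=\frac{S(x)\,\chi_\lambda(x)}{\dim V_\lambda},\qquad \chi_\lambda(x)=\mathrm{Tr}_{V_\lambda}e^x .\tag{II.2}$$

Write $J_n$ for the part of $J$ of degree $n$ in $x$. We use the positive definite scalar product $\langle f,g\rangle=f(\partial)g(0)$. The definition of $J$ gives $\langle f,J_n(\xi,\cdot)\rangle=f(\xi)$ for every invariant $f$ of degree $n$. Thus $J_n$ is the reproducing kernel of these invariants.

Multiplication by $N$ is adjoint to the Laplacian $\Delta$. The invariants of degree $n$ are therefore the orthogonal sum of the spaces $N^j\mathcal H_{n-2j}$, where $\mathcal H_M$ consists of the harmonic invariants of degree $M$. Also, $\mathcal H_M$ is isomorphic to the space of invariants of degree $M$ modulo $N$. Its dimension $n_M$ is the number of partitions of $M$ into the parts $8,12,14,18,20,24,30$:

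| $M$ | 2, 4, 6, 10 | 0, 8, 12, 14, 16, 18, 22 | 20, 26 | 24, 28, 30 |
|---|---|---|---|---|
| $n_M$ | 0 | 1 | 2 | 3 |

Let $Z_M(\xi,x)$ be the reproducing kernel of $\mathcal H_M$. Put $(b)_j=b(b+1)\cdots(b+j-1)$ and $F_b(z)=\sum_j z^j/(j!\,(b)_j)$.

**Lemma 1.** *We have*

$$J(\xi,x)=\sum_M Z_M(\xi,x)\,F_{124+M}\big(\tfrac14N(\xi)N(x)\big),\tag{II.3}$$

$$Z_M(\xi,x)=\sum_{j=0}^{M/2}\frac{\big(-\frac14N(\xi)N(x)\big)^j}{j!\,(123+M-j)_j}\,J_{M-2j}(\xi,x).\tag{II.4}$$

*Proof.* For $f$ homogeneous of degree $m$ in 248 variables,

$$\Delta(N^jf)=4j(123+m+j)N^{j-1}f+N^j\Delta f .$$

If $f,g\in\mathcal H_m$, this gives $\langle N^jf,N^jg\rangle=4^jj!\,(124+m)_j\langle f,g\rangle$. Adding the kernels of the orthogonal summands proves (II.3).

The same identity, together with $\Delta_xJ_n=N(\xi)J_{n-2}$, shows that the right side of (II.4) is harmonic in $x$. It differs from $J_M$ by a multiple of $N(x)$. It is therefore the orthogonal projection of $J_M(\xi,\cdot)$ on $\mathcal H_M$, which is $Z_M(\xi,\cdot)$. ∎

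We call $n_M$ irreducible representations, with characters $\chi_i$, a **reference set of order $M$** if the degree $M$ parts of the functions $S\chi_i$ are linearly independent modulo $N$. Let $y_i$ be their highest weights plus $\rho$, and put

$$Z_{M,i}(x)=Z_M(y_i,x),\qquad (G_M)_{ij}=Z_{M,i}(y_j).$$

**Lemma 2.** *For a reference set, $G_M$ is positive definite, and every $f\in\mathcal H_M$ satisfies*

$$f=\sum_{i,j}Z_{M,i}\,(G_M^{-1})_{ij}\,f(y_j),\qquad \langle f,f\rangle=\sum_{i,j}f(y_i)\,(G_M^{-1})_{ij}\,f(y_j).\tag{II.5}$$

*Proof.* By (II.2) and (II.4), $Z_{M,i}$ equals, modulo $N$, a nonzero multiple of the degree $M$ part of $S\chi_i$. So the $Z_{M,i}$ form a basis of $\mathcal H_M$. Since $\langle f,Z_{M,j}\rangle=f(y_j)$, their Gram matrix is $G_M$, and (II.5) is the expansion in this basis. ∎

## III. DUALITY RULES AND THREE REFERENCE REPRESENTATIONS

In this section $\equiv$ means equality modulo $N$, and $a_n=p_n/n!$. In even degree at most 30, the power sums which are not generators obey the following rules:

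$$\begin{aligned}
&a_4\equiv a_6\equiv a_{10}\equiv0,\qquad a_{16}\equiv k_1a_8^2,\qquad a_{22}\equiv k_2a_8a_{14},\\
&a_{26}\equiv k_3a_{12}a_{14}+k_4a_8a_{18},\qquad a_{28}\equiv k_5a_{14}^2+k_6a_8a_{20}+k_7a_8^2a_{12}.
\end{aligned}\tag{III.1}$$

Their form is forced by degree. The constants are derived in appendix 1.

We take the trivial representation, the adjoint representation, and the complement of the adjoint in its own exterior square. Their dimensions are $D_0=1$, $D_1=248$, $D_2=30380$, and their characters are

$$\chi_0=1,\qquad \chi_1(x)=8+\sum_\alpha e^{(\alpha,x)},\qquad \chi_2(x)=\frac{\chi_1(x)^2-\chi_1(2x)}2-\chi_1(x).\tag{III.2}$$

In Bourbaki's numbering $y_0=\rho$, $y_1=\rho+\omega_8$ and $y_2=\rho+\omega_7$. Hence $N(y_i)=620+60i$.

**Lemma 3.** *For every even $M\le30$, the first $n_M$ of these three representations form a reference set of order $M$.*

*Proof.* Put $u(x)=\chi_1(x)-248$ and $\tilde u(x)=u(2x)$, so that $\chi_2=30380+247u+\frac12(u^2-\tilde u)$. Working modulo $\varepsilon^3$, consider

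$$\Phi=S\Big(1+\varepsilon u+\frac{\varepsilon^2}2(u^2-\tilde u)\Big)=\exp\sum_{n=2,4,\dots}g_na_n,\qquad g_n=\beta_n+\varepsilon-2^{n-1}\varepsilon^2 .$$

For $r\le3$, the coefficients of $1,\dots,\varepsilon^{r-1}$ in $\Phi$ span the same space as $S\chi_0,\dots,S\chi_{r-1}$.

The degree $M$ part $\Phi_M$ is 1 for $M=0$. For $M=8,12,14,18$ we have $\Phi_M\equiv g_Ma_M$, and $\beta_M\ne0$. These cases are settled. Put $E=k_1g_{16}+\frac12g_8^2$. In the remaining cases (III.1) gives

$$\begin{aligned}
\Phi_{16}&\equiv E\,a_8^2,\\
\Phi_{20}&\equiv g_{20}\,a_{20}+g_8g_{12}\,a_8a_{12},\\
\Phi_{22}&\equiv(k_2g_{22}+g_8g_{14})\,a_8a_{14},\\
\Phi_{24}&\equiv g_{24}\,a_{24}+\tfrac12g_{12}^2\,a_{12}^2+g_8(k_1g_{16}+\tfrac16g_8^2)\,a_8^3,\\
\Phi_{26}&\equiv(k_3g_{26}+g_{12}g_{14})\,a_{12}a_{14}+(k_4g_{26}+g_8g_{18})\,a_8a_{18},\\
\Phi_{28}&\equiv(k_5g_{28}+\tfrac12g_{14}^2)\,a_{14}^2+(k_6g_{28}+g_8g_{20})\,a_8a_{20}+(k_7g_{28}+Eg_{12})\,a_8^2a_{12},\\
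\Phi_{30}&\equiv g_{30}\,a_{30}+g_{12}g_{18}\,a_{12}a_{18}+(Eg_{14}+k_2g_8g_{22})\,a_8^2a_{14}.
\end{aligned}\tag{III.3}$$

The monomials in each line form a basis modulo $N$. Form the square matrix with one row for each monomial and one column for each of $1,\dots,\varepsilon^{n_M-1}$. Its entries are rational, with denominators prime to 37. Appendix 2 shows that each of the seven determinants is nonzero modulo 37. They are therefore nonzero. ∎

## IV. DECOMPOSITIONS OF INVARIANT POLYNOMIALS

Write $[f]_n$ for the part of $f$ of degree $n$. By (II.2) and (II.4), the basis functions of our three representations are

$$Z_{M,i}(x)=\frac1{D_i}\sum_{j=0}^{M/2}\frac{\big(-(155+15i)N(x)\big)^j}{j!\,(123+M-j)_j}\,[S\chi_i]_{M-2j}(x).\tag{IV.1}$$

They are explicit polynomials in the root power sums $p_2,p_4,\dots,p_M$. Below, $G_M$ is the matrix $Z_{M,i}(y_j)$ with $0\le i,j<n_M$. It is positive definite by Lemmas 2 and 3.

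**Theorem 1 (all traces through order 30).** *For every dominant weight $\lambda$, with $\xi=\lambda+\rho$,*

$$\sum_n\frac{\mathrm{Tr}_{V_\lambda}x^n}{n!}=\frac{\dim V_\lambda}{S(x)}\sum_{M\le30}F_{124+M}\big(\tfrac14N(\xi)N(x)\big)\sum_{i,j<n_M}Z_{M,i}(\xi)\,(G_M^{-1})_{ij}\,Z_{M,j}(x)\tag{IV.2}$$

*up to terms of degree at least 32 in $x$.*

*Proof.* Apply (II.5) to $f=Z_M(\cdot,x)$. This identifies the inner sum with $Z_M(\xi,x)$. Now use (II.2) and (II.3). ∎

For a primitive order $d>2$, let $O_d$ be the invariant which equals $p_d$ up to decomposable terms and is orthogonal to all decomposable invariants. Its coefficients form the orthogonal tensor of [3,4]. The full contraction of this tensor with itself is its norm $\mathcal N_d=\langle O_d,O_d\rangle/d!$.

**Theorem 2 (all higher indices).** *Let $d\in\{8,12,14,18,20,24,30\}$. Let $v$ be the column of the first $n_d$ entries of*

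$$\Big(\beta_d,\quad \beta_d+\frac1{248},\quad \beta_d+\frac{247-2^{d-1}}{30380}\Big),$$

*and let $z(\xi)$ be the row of the $Z_{d,i}(\xi)$ with $i<n_d$. Then, for every dominant weight $\lambda$,*

$$\boxed{\,I_d(\lambda)=\dim V_\lambda\,\Big(z(\lambda+\rho)\,G_d^{-1}v-\beta_d\Big).\,}\tag{IV.3}$$

*The orthogonal tensor and its norm are given by*

$$O_d(\xi)=\mathcal N_d\,z(\xi)\,G_d^{-1}v,\qquad \mathcal N_d=\frac{d!}{v^{T}G_d^{-1}v}.\tag{IV.4}$$

*Proof.* The invariants of degree $d$ are the orthogonal sum of the line through $O_d$ and the decomposable invariants. Splitting the kernel accordingly gives

$$J_d(\xi,x)=q(\xi)\,\frac{p_d(x)}{d!}+\text{terms decomposable in }x,\qquad q=\frac{O_d}{\mathcal N_d}.$$

The polynomial $q$ is orthogonal to all invariant multiples of $N$ of degree $d$, so $q\in\mathcal H_d$. Comparing the coefficients of $p_d$ in (II.2) gives

$$q(\lambda+\rho)=\beta_d+\frac{I_d(\lambda)}{\dim V_\lambda}.$$

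By (III.2), our three representations have indices $0$, $1$ and $\frac12(2\cdot248-2^d)-1=247-2^{d-1}$. Hence $q(y_j)=v_j$. The first formula of (II.5) gives $q=zG_d^{-1}v$, which proves (IV.3). The second gives $v^TG_d^{-1}v=\langle q,q\rangle=d!/\mathcal N_d$. ∎

For $d=8,12,14,18$ the matrix has a single entry. With $H_d=\frac12O_d$, the theorem becomes

$$I_d(\lambda)=\frac{B_d}{2d}\,\dim V_\lambda\left(\frac{H_d(\lambda+\rho)}{H_d(\rho)}-1\right),\qquad \mathcal N_d=\frac{4d}{B_d}\,H_d(\rho).\tag{IV.5}$$

Appendix 3 lists these four polynomials and their values at $\rho$. At order 8, $\frac{127}2\big(H_8(\lambda+\rho)-H_8(\rho)\big)$ is exactly the polynomial in equation (IV.4) of [1], including its constant 385526887200.

The matrix is $2\times2$ for $d=20$ and $3\times3$ for $d=24,30$. Its entries are the finite sums (IV.1) and do not depend on $\lambda$. We leave them in that form. The highest weight enters (IV.3) only through Weyl's dimension formula and the power sums $p_n(\lambda+\rho)$ with $n\le d$.

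We next count the invariant polynomials in the sense of [1]. These are the coefficients of $\mathrm{Tr}_{V_\lambda}x^M/\dim V_\lambda$, regarded as functions of $\lambda$.

**Theorem 3.** *In every order $M$, these polynomials span a space whose dimension is the number of partitions of $M$ into the primitive orders. For $M=8,12,14,18,20,24,30$ the dimensions are $2,3,4,6,8,12,20$.*

*Proof.* The stated number is the dimension of the space of invariants of degree $M$. Expand the normalized trace in an orthonormal basis $f_a(x)$ of this space. By (II.2), the coefficient of $f_a(x)$ is a polynomial in $\xi=\lambda+\rho$. Its part of top degree comes from $M!\,J_M$ and equals $M!\,f_a(\xi)$. The coefficients are therefore linearly independent. They remain so on the dominant weights, which are Zariski dense. ∎

This corrects the counts of 8 at order 12 in [1] and 19 at order 14 in [2]. In fact, appendix 3 of [1] already expresses its eight polynomials through three.

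Finally, the method extends to the other exceptional algebras. Lemmas 1 and 2 hold with 124 replaced by half the dimension of the algebra, and 123 by one less. Let $r$ be the smallest nontrivial representation of $G_2$, $F_4$, $E_6$ or $E_7$. Normalize indices by the generators $T_d=\mathrm{Tr}_r\,x^d$, as in [4], and put $u=\chi_r-\dim r$. Then $[Su]_d$ contains $T_d$ with a nonzero coefficient. Modulo $N$, the only other monomials of primitive order are the following.

- $T_6^2$ at order 12, and $T_6T_8$ at order 14 of $E_7$. These are supplied by $Su^2$.
- $T_6^3$, $T_6T_{12}$ and $T_8T_{10}$ at order 18 of $E_7$. The first is supplied by $Su^3$. The other two are separated by $Su^2$ and $Su(x)u(2x)$, because $2^6+2^{12}\ne2^8+2^{10}$.

So a reference set can be chosen among the constituents of $r^{\otimes k}$ with $k\le2$, or $k\le3$ in the last case. The proof of Theorem 2 then gives (IV.3), with $\beta_d$ replaced by $\beta_dI_d(\mathrm{ad})$ and with $v_j=\beta_dI_d(\mathrm{ad})+I_d(V_j)/\dim V_j$. For odd $d$ one takes $\beta_d=0$.

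## APPENDIX 1

We find the constants of (III.1) by evaluating on complex vectors with $N(x)=0$. Under $A_2\times E_6$,

$$248=(8,1)+(1,78)+(3,27)+(\bar3,\overline{27}).$$

Take $x=a\,x_0+b(\gamma+i\delta)$. Here $x_0$ lies in $A_2$ and acts on the triplet by the cube roots of unity, and $\gamma,\delta$ are orthogonal roots of $E_6$. The nonzero eigenvalues of $\gamma+i\delta$ have the following multiplicities:

| eigenvalues | $\pm1,\pm i$ | $\pm1\pm i$ | $\pm2,\pm2i$ |
|---|---|---|---|
| on 27 or $\overline{27}$ | 4 each | 1 each | 0 |
| on 248 | 32 each | 12 each | 1 each |

With $s=a^6$ and $w=b^4$, it follows for $n>0$ that

$$a_n=\sum_{6l+4m=n}\frac{c_{lm}\,s^lw^m}{(6l)!\,(4m)!},$$

where, for $l,m\ge1$,

$$c_{l0}=162+6(-27)^l,\qquad c_{0m}=4\cdot16^m+48(-4)^m+128,\qquad c_{lm}=96+24(-4)^m .$$

Comparing the coefficients of $w^4$ and $sw^4$ in (III.1) gives

$$k_1=\frac1{172800},\qquad k_2=\frac1{1900800}.$$

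The coefficients of $s^3w^2$, $sw^5$, $s^2w^4$ and $w^7$ give, in turn,

$$\begin{aligned}
84206304\,k_3-471744\,k_4&=1,& 13440\,k_3-5760\,k_4&=-\tfrac1{2470},\\
924\,k_5+4\,k_6+72576\,k_7&=\tfrac1{475200},& 2159\,k_6+1693036800\,k_7&=\tfrac{89}{950400}.
\end{aligned}$$

One more equation is needed. In $A_8$ coordinates the roots take the values $x_i-x_j$ and $\pm(x_i+x_j+x_k)$. Let the nine coordinates be the seventh roots of unity and two zeros. Put $f(t)=7\sum_{l\ge1}t^{7l}/(7l)!$. For even $n>0$, $a_n$ is then the coefficient of $t^n$ in

$$90f(t)-9f(2t)+\tfrac23f(3t)+f(t)\big(f(-t)+9f(t)-f(2t)\big)+\tfrac13f(t)^3 .$$

Thus $p_8=0$, $p_{14}=1108800$ and $p_{28}=100182005280$. This fixes $k_5=p_{28}/\big(\binom{28}{14}p_{14}^2\big)$. Solving the equations, we obtain

$$k_3=\frac1{80438400},\qquad k_4=\frac{89}{896313600},\qquad k_5=\frac{361}{177724800000},$$

$$k_6=\frac{521}{9108396000},\qquad k_7=-\frac{37}{2098574438400000}.$$

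## APPENDIX 2

All numbers here are residues modulo 37. The constants are $(k_1,\dots,k_7)=(26,36,21,24,9,29,0)$, and the coefficients of the $g_n$ are as follows:

| $n$ | 8 | 12 | 14 | 16 | 18 | 20 | 22 | 24 | 26 | 28 | 30 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\beta_n$ | 1 | 30 | 17 | 3 | 6 | 5 | 18 | 15 | 23 | 21 | 21 |
| $-2^{n-1}$ | 20 | 24 | 22 | 14 | 19 | 2 | 8 | 32 | 17 | 31 | 13 |

Hence $E=23+27\varepsilon+33\varepsilon^2$. With the rows in the order of (III.3), the matrices are:

| $M$ | rows | determinant |
|---|---|---|
| 16 | (23) | 23 |
| 20 | (5, 1), (30, 31) | 14 |
| 22 | (36) | 36 |
| 24 | (15, 1, 32), (6, 30, 36), (35, 12, 18) | 3 |
| 26 | (31, 31), (3, 31) | 17 |
| 28 | (19, 26, 6), (22, 35, 3), (24, 19, 15) | 22 |
| 30 | (21, 1, 13), (32, 36, 12), (3, 19, 22) | 27 |

## APPENDIX 3

We expand the polynomials of (IV.5). The theorems do not depend on this evaluation. Put

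$$P_n=\tfrac12p_n,\qquad b_n=\frac{B_n}{n\cdot n!},\qquad t=\frac N4,\qquad f_m=F_{124+m}(620t),\qquad h_m=Z_{m,0}.$$

Then $S=\sum_m h_mf_m$ by (II.3), and $h_d=b_dH_d$ for $d=8,12,14,18$.

Write $tf_0'/f_0=\sum_j W_jt^j$ and $R_m=f_m/f_0=\sum_j R_{m,j}t^j$. The differential equation $zF_b''+bF_b'=F_b$ gives $W_1=5$, $R_{m,0}=1$ and the recursions

$$(123+j)W_j=-\sum_{i=1}^{j-1}W_iW_{j-i},\qquad j(123+m+j)R_{m,j}=-\sum_{i=1}^j(m+2j-2i)W_iR_{m,j-i}.$$

For example, $W_4=-313/200025$ and $R_{8,2}=1382/21945$. Taking the logarithm of $S/f_0$ gives, in degrees below 20,

$$\sum_nb_nP_n-\sum_j\frac{W_j}{j}\,t^j=\sum_{m\ge8}h_mR_m-\tfrac12h_8^2R_8^2 .$$

This determines the $h_m$ successively. In degree 16 we eliminate $P_{16}$ by

$$P_{16}=\tfrac{143}{960}P_8^2+\tfrac{29}5NP_{14}-\tfrac{273}{20}N^2P_{12}+\tfrac{3003}{64}N^4P_8-\tfrac{147147}{256}N^8 .$$

Its five coefficients are fixed by restricting to $x=a\gamma+b\delta$. There $N=2(a^2+b^2)$ and $P_n=(2^n+32)(a^n+b^n)+12\big((a+b)^n+(a-b)^n\big)$.

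Let $H_{16}$ be the multiple of $h_{16}$ normalized as below. The result is

$$\begin{aligned}
H_8&=P_8-\tfrac{1878}{127}N^4,\\
H_{12}&=P_{12}-\tfrac{351}{38}N^2H_8-\tfrac{406263}{21844}N^6,\\
H_{14}&=P_{14}-\tfrac{691}{136}NH_{12}-\tfrac{193063}{10184}N^3H_8-\tfrac{1959969}{87376}N^7,\\
H_{16}&=H_8^2-\tfrac{192}{253}NH_{14}-\tfrac{888}{2329}N^2H_{12}-\tfrac{8671}{161671}N^4H_8-\tfrac{1195803}{363418628}N^8,\\
H_{18}&=P_{18}-\tfrac{6669}{6400}NH_{16}-\tfrac{732564}{35167}N^2H_{14}-\tfrac{124374}{3151}N^3H_{12}\\
&\qquad-\tfrac{33477327}{544576}N^5H_8-\tfrac{411501874353}{11629396096}N^9 .
\end{aligned}$$

To find the values at $\rho$, apply (IV.5) to the adjoint representation. This gives $H_d(\rho)=248\beta_d\big(H_d(y_1)-H_d(\rho)\big)$.

The heights of the 56 roots with $(\alpha,\omega_8)=1$ fill the intervals 1–28, 6–23 and 10–19. Passing from $\rho$ to $y_1$ raises each of them by one, and raises the value on the highest root from 29 to 31. Therefore

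$$P_n(y_1)-P_n(\rho)=31^n+24^n+20^n-10^n-6^n-1 .$$

Substituting one order at a time yields

$$\begin{aligned}
H_8(\rho)&=-2^6\,3^5\,5^2\cdot7\cdot13\cdot19\cdot31\cdot37\,/\,127,\\
H_{12}(\rho)&=-2^6\,3^4\,5^2\cdot7\cdot17\cdot23\cdot29\cdot31\cdot41\cdot691\,/\,43,\\
H_{14}(\rho)&=2^5\,3^5\,5^5\,7^2\,11^2\cdot19\cdot23\cdot31\cdot37\cdot43\,/\,67,\\
H_{18}(\rho)&=2^8\,3^4\,5^4\cdot7\cdot11\cdot13^2\cdot29\cdot31\cdot37\cdot41\cdot47\cdot43867\,/\,139 .
\end{aligned}$$
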